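\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\times}

\begin{document}

\title{Genus one broken Lefschetz fibrations via the Farey tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Baykur--Kamada classification of genus one simplified broken Lefschetz fibrations, using neither charts nor Kirby diagrams. We classify the monodromy factorizations by a ping-pong argument in the Farey tree, and identify the total spaces by undoing one surgery and cutting the base disk into sectors. The same argument determines the total spaces without passing to blow-ups, as was first done by Hayano.
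\end{abstract}

\maketitle

\section{Introduction}

By the work of Kas and Moishezon \cite{K,Mo}, a relatively minimal genus one Lefschetz fibration over the $2$-sphere with a singular fiber has total space an elliptic surface $E(n)$. Broken Lefschetz fibrations \cite{ADK} may also have circles of folds, across which the genus of the fiber drops. Baykur and Kamada \cite{BK} showed that the simplified ones of genus one can still be classified. Their result has an algebraic half, the uniqueness of certain factorizations in $SL(2,\Z)$ (Theorem~\ref{thm:factor}(1)), and a topological half, the list of the fibrations and their total spaces up to blow-ups (Theorem~\ref{thm:main}). They proved the first by moves on planar graphs called charts, following \cite{KMMW}, and the second by Kirby calculus. With the same two tools, Hayano found a normal form for all the monodromies that occur (Theorem~\ref{thm:factor}(2)), and later a classification which needs no blow-ups \cite{H1,H2}.

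In this article we reprove both halves by more direct means. On the algebraic side, we measure each vanishing cycle by its distance from a base triangle in the Farey tree. One inequality in this tree (Lemma~\ref{lem:pair}) then gives both the Baykur--Kamada and the Hayano normal forms. On the topological side, we observe that the total space is obtained by surgery on a circle in a manifold $Y$ which depends only on the monodromy. All the gluing choices, twisted or not, are absorbed into that framed circle. Cutting the base into sectors cuts $Y$ into $4$-balls and blown-up copies of $S^1\x B^3$ (Theorem~\ref{thm:Y}), from which the diffeomorphism type can be read off. The classification without blow-ups follows in a few more lines (Corollary~\ref{cor:noblowup}).

Both arguments have predecessors. Minimizing a length over a Hurwitz orbit is the method of Livn\'e's appendix to \cite{Mo}; see also \cite{FM}. Cadavid, V\'elez and Moreno \cite{CVM} applied it to fibrations over the disk, and they too collect the exceptional pairs of twists at the end of the word. Those proofs analyze cancellation in $\Z_2*\Z_3$, with separate cases for short and long conjugates, and Lemma~\ref{lem:pair} replaces that analysis. Orevkov \cite{Or} proved a counterpart of our Proposition~\ref{prop:normal} for $3$-braids, in one form by charts and in another by word combinatorics. The manifold $Y$ is a boundary Lefschetz fibration over the disk. Behrens, Cavalcanti and Klaasse \cite{BCK} classified these using Hayano's normal form and Kirby calculus. Our sectors are a smooth version of the nodal trades and blow-ups of almost toric geometry \cite{S}, and Lemma~\ref{lem:M} is due to Orlik and Raymond \cite{OR}. None of the classification results just mentioned is used below.

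\section{Preliminaries}

\subsection{Broken Lefschetz fibrations}

All manifolds are smooth, compact and oriented. A \emph{broken Lefschetz fibration} on a closed connected $4$-manifold $X$ is a surjection $f\colon X\to S^2$ whose critical points are of two kinds. \emph{Lefschetz points} are modeled on $(z,w)\mapsto z^2+w^2$ in orientation preserving charts, and \emph{round circles} are modeled on $(t,x_1,x_2,x_3)\mapsto(t,x_1^2-x_2^2-x_3^2)$. As usual, $f$ is taken to be injective on its critical set.

We call $f$ a \emph{genus one simplified broken Lefschetz fibration} (SBLF) in two situations. In the first there is no round circle, and the regular fibers are tori. In the second there is exactly one round circle; the regular fibers are tori on one side of its image (the \emph{higher side}) and spheres on the other, and all Lefschetz points lie on the higher side. We always assume that $f$ is \emph{relatively minimal}, so that all Lefschetz vanishing cycles are essential.

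\subsection{Monodromies and the Farey tree}

A \emph{slope} is an isotopy class of essential simple closed curves on $T^2$. We regard it as a primitive vector $\pm(p,q)^T\in\Z^2$, or as the number $q/p\in\mathbb{Q}\cup\{\infty\}$. Two slopes are \emph{adjacent} if they meet once, that is, if their determinant is $\pm1$. The Dehn twist about $v$ is
\[ t_v(x)=x+\det(x,v)\,v, \]
and $gt_vg^{-1}=t_{gv}$ for $g\in SL(2,\Z)$. Following \cite{BK}, put $a=\infty$, $b=0$ and
\[ s_1=t_a=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad s_2=t_b=\begin{pmatrix}1&-1\\0&1\end{pmatrix}. \]
The conjugates of $s_1$ are exactly the twists $t_v$. On slopes, $s_1(z)=z+1$ and $s_2(z)=z/(1-z)$. The product $s_1s_2$ permutes $0,1,\infty$ cyclically, and $(s_1s_2)^3=-I$.

Consider a genus one Lefschetz fibration over a disk $D$, with a base point on $\partial D$. A system of arcs from the base point to the critical values, disjoint except at the base point, gives vanishing cycles $v_1,\dots,v_c$ and a \emph{factorization} $(t_{v_1},\dots,t_{v_c})$ of the boundary monodromy $\mu$. Changing the arcs realizes the \emph{Hurwitz moves} $(g,h)\leftrightarrow(ghg^{-1},g)$ on consecutive entries, and we write $\sim$ for the equivalence they generate. In particular, a block of consecutive entries can be moved unchanged to the left or right; the entries it passes get conjugated by the product of the block or by its inverse. Two Hurwitz moves give
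\begin{equation}\label{eq:three}
(s_1,s_2)=(t_\infty,t_0)\sim(t_1,t_\infty)\sim(t_0,t_1).
\end{equation}
Products and powers of tuples denote concatenation. The following theorem is proved in Section~\ref{sec:mono}.

\begin{thm}\label{thm:factor}
Let $(g_1,\dots,g_c)$ be a tuple of conjugates of $s_1$ in $SL(2,\Z)$ with product $\pm s_1^k$, where $k\in\Z$.
\begin{enumerate}
\item If $k\ge0$, then $m=(c-k)/6$ is a non-negative integer, the sign is $(-1)^m$, and $(g_1,\dots,g_c)\sim(s_1,s_2)^{3m}\cdot(s_1)^k$.
\item For every $k$, we have $(g_1,\dots,g_c)\sim(t_{v_1},\dots,t_{v_c})$, where each $v_i$ is equal or adjacent to $a$.
\end{enumerate}
\end{thm}

The two cases of the factorization theorem of \cite{BK} are the cases $m=2p$ and $m=2p+1$ of part (1).

A \emph{triangle} is a set of three pairwise adjacent slopes. Joining two triangles when they share two slopes gives the \emph{Farey tree} $\T$, which is dual to the Farey tessellation. The group $SL(2,\Z)$ acts on $\T$ preserving the distance $d$. The triangles containing $\infty$ are $O_i=\{i,i+1,\infty\}$ for $i\in\Z$. They form a line in $\T$, and $s_1O_i=O_{i+1}$. By conjugation, the triangles containing any slope $v$ form a line $F_v$, which $t_v$ translates by one step. Our base triangle is $O=O_0$. It is fixed by $s_1s_2$.

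\subsection{Surgeries and multisections}

We use three standard facts.
\begin{enumerate}
\item[(A)] Every self-diffeomorphism of $S^3$ or $S^1\x S^2$ extends over $B^4$ or $S^1\x B^3$, respectively \cite{C,LP}.
\item[(B)] Adding a Lefschetz point to a fibration over a disk amounts to attaching a $2$-handle along its vanishing cycle in a boundary fiber, with framing $-1$ relative to the fiber. A Lefschetz fibration over a disk is determined by its factorization \cite[\S8.2]{GS}.
\item[(C)] In a $4$-manifold, homotopic embedded circles are isotopic, and each has two framings. Surgery on a null-homotopic circle is connected sum with a \emph{sphere bundle}, by which we mean $S^2\x S^2$ or $\CP\#\CPb$ \cite[\S5.2]{GS}. If the manifold has a $\CP$ or $\CPb$ summand, then both framings of any circle give the same result, because pushing the circle across a sphere of odd square switches the framing. In particular $S^2\x S^2\#\CPb\cong\CP\#2\CPb$, and likewise with orientations reversed.
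\end{enumerate}

Let $x_1,\dots,x_n$, with $n\ge2$, be a cyclic sequence of slopes in which neighbors are equal or adjacent. Let $V_i$ be a solid torus with boundary $T^2$ and meridian $x_i$. Then $V_{i-1}\cup V_i$ is $S^1\x S^2$ or $S^3$, so it bounds $Z_i=S^1\x B^3$ or $Z_i=B^4$. Glue each $Z_i$ to $Z_{i+1}$ along $V_i$, so that the pieces sit like sectors around $T^2$. The result is a closed $4$-manifold $M(x_1,\dots,x_n)$, oriented by $T^2$ and the cyclic order. Such a decomposition is known as a genus one multisection \cite{IKLM}.

By (A), this manifold depends only on the slopes, and $M(x,x)=S^1\x S^3$. If $x_{i-1}=x_i$, we may take $Z_i=V_i\x I$. So a repeated slope can be deleted whenever $n\ge3$.

\begin{lem}[Orlik--Raymond]\label{lem:M}
If the sequence is not constant, then $M(x_1,\dots,x_n)$ is a connected sum of copies of $\CP$, $\CPb$ and $S^2\x S^2$, the empty sum being $S^4$. If the sequence is $(x,y)^m$ with $x$ adjacent to $y$, then it is a connected sum of $m-1$ sphere bundles.
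\end{lem}

\begin{proof}
Delete repetitions, so that all the $Z_i$ are balls, and induct on $n$. For $n=2$ we get $S^4$, so let $n\ge3$. Choose $x_i$ of greatest Euclidean length, and choose signs so that $\det(x_{i-1},x_i)=\det(x_i,x_{i+1})=1$. Then $x_{i-1}+x_{i+1}=ex_i$, where $e=\det(x_{i-1},x_{i+1})$. Since $x_{i-1}$ is not parallel to $x_i$, the triangle inequality gives $|e|\le1$.

The balls $Z_i$ and $Z_{i+1}$ meet in a solid torus which is unknotted in the boundary of each. So their union is a ball with a $2$-handle attached along an unknot, that is, a disk bundle over $S^2$. Its boundary is $V_{i-1}\cup V_{i+1}$, so its Euler number is $\pm e$.

If $|e|=1$, this bundle is a punctured $\CP$ or $\CPb$, and replacing it by a ball deletes $x_i$ from the sequence. If $e=0$, then $x_{i-1}$ and $x_{i+1}$ are the same slope, so $n\ge4$. The bundle is $D^2\x S^2$, and replacing it by $S^1\x B^3$ gives the manifold $M'$ of the sequence with $x_i$ and $x_{i+1}$ deleted. Thus our manifold is a surgery on a circle in $M'$. As $M'$ is simply connected by induction, this surgery adds a sphere bundle. For the sequence $(x,y)^m$, only the case $e=0$ occurs.
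\end{proof}

\section{Simplified broken Lefschetz fibrations as surgeries}\label{sec:SBLF}

Let $f\colon X\to S^2$ be a genus one SBLF with a round circle and $c$ Lefschetz points. Removing an annular neighborhood $S^1\x I$ of the round image leaves two disks. Accordingly $X=X_h\cup X_r\cup X_l$, where $X_h\to D$ is a genus one Lefschetz fibration, $X_r$ lies over the annulus, and $X_l=D^2\x S^2$.

The composition $X_r\to S^1\x I\to S^1$ is a submersion, hence a fiber bundle. Its fiber is $T^2\x I$ with a $2$-handle attached along an essential curve, and we choose coordinates so that this curve is $a$. In other words, the fiber is a solid torus with meridian $a$, minus an open ball. Now replace $X_l$ by $S^1\x B^3$. This fills in the missing balls, so $W=X_r\cup(S^1\x B^3)$ is a solid torus bundle over $\partial D$. Put
\[ Y=X_h\cup W. \]
By construction, $X$ is obtained from $Y$ by surgery on the circle $\lambda=S^1\x\{0\}$. The monodromy $\mu$ of $\partial X_h=\partial W$ preserves the meridian $a$, so $\mu=\pm s_1^k$ for some $k\in\Z$.

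Take a system of arcs with vanishing cycles $v_1,\dots,v_c$, and suppose that each $v_i$ is equal or adjacent to $a$. Spread the initial points of the arcs slightly along $\partial D$, making the arcs disjoint. Then cut $D$ into sectors along radii issuing from an interior regular value, so that the $i$-th sector contains the $i$-th arc. If $c<2$, add empty sectors so as to have two.

Over the $i$-th radius, $Y$ consists of $T^2\x I$ capped by a fiber of $W$. This is a solid torus $V_i$ bounded by the central fiber. Crossing a sector changes the meridian by the corresponding monodromy, so $V_i$ has meridian
\begin{equation}\label{eq:x}
x_i=t_{v_1}\cdots t_{v_i}(a).
\end{equation}
An empty sector just repeats a slope.

The part $Y_i$ of $Y$ over the $i$-th sector has boundary $V_{i-1}\cup V_i$. An empty sector is a square $I\x J$ with one side $J$ on $\partial D$. The part of $Y$ over it is
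\[ \big((T^2\x I)\cup V\big)\x J\;\cong\; V\x J\;\cong\; S^1\x B^3, \]
where $V$ is a solid torus with meridian $a$. By (B), the Lefschetz point adds to this a $2$-handle along $v_i\subset\partial V\x\{\mathrm{pt}\}$. There are two possibilities.
\begin{itemize}
\item If $v_i$ is adjacent to $a$, the $2$-handle runs once over the $1$-handle of $S^1\x B^3$ and cancels it. Hence $Y_i\cong B^4$.
\item If $v_i=a$, the attaching circle is an unknot in $\partial(V\x J)$, and the fiber framing is its zero framing. Hence $Y_i\cong(S^1\x B^3)\#\CPb$.
\end{itemize}
Blowing down the sectors of the second kind leaves a multisection. This proves the following.

\begin{thm}\label{thm:Y}
The manifold $X$ is obtained from $Y$ by surgery on a circle, and $\mu=\pm s_1^k$ for some $k\in\Z$. If every $v_i$ is equal or adjacent to $a$, and exactly $j$ of them equal $a$, then $Y\cong M\#j\,\CPb$, where $M$ is the manifold of the cyclic sequence \eqref{eq:x}.
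\end{thm}

\section{Monodromies over the disk}\label{sec:mono}

This section proves Theorem~\ref{thm:factor}. Root the tree $\T$ at $O$. For a slope $v$, let $\Delta_v$ be the triangle of $F_v$ nearest to $O$, and put $\ell(v)=d(O,\Delta_v)$. The two triangles $t_v^{\pm1}\Delta_v$ are then children of $\Delta_v$. Let $B_v^\pm$ consist of $t_v^{\pm1}\Delta_v$ and all its descendants; neither set contains $O$. Since $t_v$ carries the edge $(t_v^{-1}\Delta_v,\Delta_v)$ to the edge $(\Delta_v,t_v\Delta_v)$, we have
\begin{equation}\label{eq:pingpong}
t_v(\T\setminus B_v^-)=B_v^+ .
\end{equation}

\begin{lem}\label{lem:pair}
If $B_v^-$ meets $B_w^+$, then either a Hurwitz move on $(t_v,t_w)$ decreases $\ell(v)+\ell(w)$, or $(t_v,t_w)\sim(s_1,s_2)$.
\end{lem}

\begin{proof}
Two branches of a rooted tree which meet are nested. Suppose first that $B_w^+\subsetneq B_v^-$. Then $\Delta_w\in B_v^-$, so the path from $O$ to $\Delta_w$ passes through $\Delta_v$ and then $t_v^{-1}\Delta_v$. The triangle $t_v\Delta_w$ contains the slope $t_vw$, and therefore
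\[ \ell(t_vw)\le \ell(v)+d(\Delta_v,t_v\Delta_w)=\ell(v)+d(t_v^{-1}\Delta_v,\Delta_w)=\ell(w)-1. \]
So the move to $(t_{t_vw},t_v)$ decreases the sum. If $B_v^-\subsetneq B_w^+$, the same argument gives $\ell(t_w^{-1}v)<\ell(v)$, and the inverse move decreases the sum.

Finally, suppose that $B_v^-=B_w^+$. Then $\Delta_v=\Delta_w=\Delta$ and $t_v^{-1}\Delta=t_w\Delta$, so $v\ne w$. A parent of $\Delta$ would contain two of the three slopes of $\Delta$, hence $v$ or $w$, contrary to the choice of $\Delta_v$ and $\Delta_w$. So $\Delta=O$. After conjugating by a power of $s_1s_2$, we have $v=\infty$. Then $t_wO=O_{-1}$, so $w\in O\cap O_{-1}=\{0,\infty\}$, and $w=0$. The original pair is therefore one of the three in \eqref{eq:three}.
\end{proof}

Call $u$ a \emph{pivot} of a path in $\T$ if some step of the path goes from a triangle $\Delta$ containing $u$ to $t_u\Delta$.

\begin{prop}\label{prop:normal}
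Every tuple of conjugates of $s_1$ with product $\mu$ is equivalent to a tuple $(t_{u_j},\dots,t_{u_1})\cdot(s_1,s_2)^r$, where $j,r\ge0$ and each $u_i$ is a pivot of the geodesic from $O$ to $\mu O$.
\end{prop}

\begin{proof}
Among the equivalent tuples $(t_{v_1},\dots,t_{v_j})\cdot(s_1,s_2)^r$, choose one with $r$ as large as possible and, subject to this, with $\sum\ell(v_i)$ as small as possible. No pair $(t_{v_i},t_{v_{i+1}})$ is equivalent to $(s_1,s_2)$, since we could move it to the right and increase $r$. By Lemma~\ref{lem:pair}, $B_{v_i}^-$ is disjoint from $B_{v_{i+1}}^+$ for all $i<j$.

We may assume $j\geq 1$. Now \eqref{eq:pingpong} gives $t_{v_i}B_{v_{i+1}}^+\subset B_{v_i}^+$ and $t_{v_j}O\in B_{v_j}^+$. Put $h_i=t_{v_1}\cdots t_{v_{i-1}}$. Since $s_1s_2$ fixes $O$, we get
\[ \mu O\in h_jB_{v_j}^+\subset\dots\subset h_2B_{v_2}^+\subset B_{v_1}^+\not\ni O. \]
So the geodesic from $O$ to $\mu O$ enters each set $h_iB_{v_i}^+$. The only way in is the step from $h_i\Delta_{v_i}$ to $h_it_{v_i}\Delta_{v_i}$, and hence $u_i=h_iv_i$ is a pivot. To finish, move the first entry to position $j$, then the new first entry to position $j-1$, and so on. This changes $(t_{v_1},\dots,t_{v_j})$ into $(t_{u_j},\dots,t_{u_1})$.
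\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Here $\mu O=O_k$, and the geodesic from $O$ to $O_k$ lies in $F_\infty$. Its pivots thus belong to $\Z\cup\{\infty\}$, and Proposition~\ref{prop:normal} gives (2).

Let $k\ge0$. A pivot of the step from $O_i$ to $O_{i+1}$ lies in both triangles, so it is $\infty$ or $i+1$. It is not $i+1$, because $t_{i+1}(\infty)=i\notin O_{i+1}$. The tuple is therefore equivalent to $(s_1)^j\cdot(s_1,s_2)^r$. Applying its product to $O$ shows that $j=k$. Hence $(s_1s_2)^r=\pm I$, so $r=3m$ and the sign is $(-1)^m$. The block $(s_1,s_2)^{3m}$ has central product, so we can move it to the front without changing the other entries.
\end{proof}

\section{The total spaces}

Let $f\colon X\to S^2$ be a genus one SBLF with $c$ Lefschetz points.

\medskip
\noindent\textbf{No round circle.} The identity component of $\mathrm{Diff}(T^2)$ deformation retracts onto the translations \cite{EE}. If $c=0$, then $f$ is a torus bundle, and in a suitable basis its clutching loop is $\theta\mapsto n\theta a$, where $\theta\in[0,1]$ and $n\ge0$. So $f$ is the product of $S^1$ with a circle bundle over $S^2$ of Euler number $\pm n$. Its total space is $T^2\x S^2$, $S^1\x S^3$ or $S^1\x L(n,1)$.

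If $c>0$, remove a disk of regular values. Theorem~\ref{thm:factor}(1) with $\mu=I$ shows that the factorization is equivalent to $(s_1,s_2)^{6n}$, where $c=12n$. The same holds for the elliptic Lefschetz fibration on $E(n)$. By (B), the two fibrations differ only by regluing $T^2\x D^2$ along a loop of translations.

This regluing has no effect, as Moishezon observed \cite{Mo}. To see it, we need only extend the loop $\theta\mapsto\theta v$ over the fibration on the disk, for $v=a$ and $v=b$. Let $\theta$ rise from $0$ to $1$ along the outer side of a sector with a single vanishing cycle $v$. Over the boundary of this sector lies the mapping torus $T^2\x[0,1]/(x,0)\sim(\tau x,1)$, where $\tau=t_v^{\pm1}$. Choose $w\in\Z^2$ with $\tau w=w+v$. The translations by $s(w+\theta v)$, for $0\le s\le1$, are well defined on the mapping torus and join the identity to our loop. Run this isotopy over a collar of the boundary of the sector, and use the identity elsewhere. Thus $(X,f)$ is the elliptic fibration on $E(n)$.

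\medskip
From now on there is a round circle, and $\mu=\pm s_1^k$ as in Section~\ref{sec:SBLF}. If $k\ge0$, Theorem~\ref{thm:factor}(1) lets us take the factorization to be $(s_1,s_2)^{3m}\cdot(s_1)^k$. This leaves three cases.

\medskip
\noindent\textbf{The case $k\ge0$, $m=0$.} This includes all fibrations with $c=0$. The sequence \eqref{eq:x} is constant, so $Y\cong S^1\x S^3\#k\,\CPb$ by Theorem~\ref{thm:Y}. By (C), we can isotope $\lambda$ into the first summand. Then $X\cong N\#k\,\CPb$, where $N$ is a surgery on $S^1\x S^3$ along a circle representing $\pm n\in\pi_1=\Z$, with $n\ge0$.
\begin{itemize}
\item For $n=0$, $N$ is the connected sum of $S^1\x S^3$ with a sphere bundle.
\item For $n=1$, $N=(S^1\x B^3)\cup(D^2\x S^2)$, which is $S^4$ by (A).
\item For $n>1$, the two surgeries are Pao's manifolds $L_n$ and $L_n'$ \cite{P}. They are the doubles of $S^1\x B^3$ with a $2$-handle running $n$ times over the $1$-handle, which is how they appear in \cite{BK}.
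\end{itemize}
When $k\ge1$, the framing of $\lambda$ is immaterial by (C). When $k=0$, both sides of $f$ are product bundles, joined by an untwisted round $2$-handle \cite{ADK,B}. These are the fibrations called \emph{standard} in \cite{BK}, and $n$ and the framing record how the pieces are glued.

\medskip
\noindent\textbf{The case $k\ge0$, $m\ge1$.} By \eqref{eq:three}, $(t_0,t_\infty,t_0)\sim(t_0,t_1,t_\infty)\sim(t_\infty,t_0,t_\infty)$. That is, $(s_2,s_1,s_2)\sim(s_1,s_2,s_1)$, and hence $(s_1,s_2)^3\sim(s_1,s_1,s_2)^2$. So we may use the factorization
\[ (s_1,s_1,s_2)^{2m}\cdot(s_1)^k, \]
in which $4m+k$ vanishing cycles equal $a$. The matrix $s_1^2s_2$ interchanges the slopes $\infty$ and $1$. After deleting repetitions, the sequence \eqref{eq:x} is therefore $(1,\infty)^m$. By Theorem~\ref{thm:Y} and Lemma~\ref{lem:M}, $Y$ is the connected sum of $m-1$ sphere bundles and $4m+k$ copies of $\CPb$. It is simply connected, so the surgery adds one more sphere bundle. By (C),
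\[ X\cong m\,\CP\#(5m+k)\,\CPb. \]

\medskip
\noindent\textbf{The case $k<0$.} Use the factorization of Theorem~\ref{thm:factor}(2). Its vanishing cycles are not all equal to $a$, since otherwise $k=c\ge0$. So the sequence \eqref{eq:x} is not constant. By Theorem~\ref{thm:Y} and Lemma~\ref{lem:M}, $Y$ is a connected sum of copies of $\CP$, $\CPb$ and $S^2\x S^2$. Hence $X$ is the sum of $Y$ and a sphere bundle.

Now append $(s_1)^{|k|}$ to the factorization. The new product $\pm I$ preserves $a$, so attaching a round $2$-handle along $a$ and capping with $D^2\x S^2$ gives an SBLF $f'\colon X'\to S^2$ \cite{B}. This is the way $(X,f)$ is blown up in \cite{ADK,BK}. The new entries only repeat a slope in \eqref{eq:x}, so the manifold $Y'$ associated with $f'$ is $Y\#|k|\,\CPb$ by Theorem~\ref{thm:Y}. Then (C) gives $X'\cong X\#|k|\,\CPb$, whichever gluings are used. The fibration $f'$ has $c-k>0$ Lefschetz points and monodromy $\pm I$, so the previous case applies to it. With $m=(c-k)/6\ge1$, its factorization is equivalent to $(s_1,s_2)^{3m}$, and
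\begin{equation}\label{eq:blowup}
X\#|k|\,\CPb\cong m\,\CP\#5m\,\CPb .
\end{equation}

\medskip
Collecting the cases, and writing $m=n+1$ in the last two, we obtain the classification of Baykur and Kamada.

\begin{thm}\label{thm:main}
Let $f\colon X\to S^2$ be a relatively minimal genus one SBLF.
\begin{itemize}
\item If $f$ has no critical points, it is a standard torus bundle on $T^2\x S^2$, $S^1\x S^3$ or $S^1\x L(n,1)$.
\item If $f$ has a round circle and no Lefschetz points, it is a standard broken fibration on $S^2\x S^2\#S^1\x S^3$, $\CP\#\CPb\#S^1\x S^3$, $S^4$, $L_n$ or $L_n'$, with $n>1$.
\item If $f$ has Lefschetz points and no round circle, it is the elliptic fibration on $E(n)$, with factorization equivalent to $(t_a,t_b)^{6n}$, for some $n>0$.
\item If $f$ has both, there are two possibilities. In the first, the higher side has factorization $(t_a)^k$, and $X$ is one of
\begin{gather*}
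S^2\x S^2\#S^1\x S^3\#k\,\CPb\cong\CP\#\CPb\#S^1\x S^3\#k\,\CPb,\\
\#k\,\CPb,\qquad L_n\#k\,\CPb\cong L_n'\#k\,\CPb\quad(n>1).
\end{gather*}
In the second, possibly after blow-ups, the factorization is equivalent to $(t_a,t_b)^{3n+3}\cdot(t_a)^k$ with $n,k\ge0$, and $X\cong(n+1)\CP\#(5n+k+5)\CPb$.
\end{itemize}
\end{thm}

The proof also determines $X$ before any blow-up. This recovers the restrictions on the total space in Hayano's classification \cite{H2}, where the realization of the listed manifolds is treated as well.

\begin{cor}\label{cor:noblowup}
Suppose that $f$ has a round circle and $c$ Lefschetz points, and that its monodromy is $\pm s_1^k$ with $k\ne c$. Then $m=(c-k)/6$ is a positive integer. Moreover, either $X\cong m\,\CP\#(5m+k)\,\CPb$ with $5m+k\ge1$, or $k=-4m$ and $X\cong\#m\,(S^2\x S^2)$.
\end{cor}

\begin{proof}
Only the case $k<0$ remains. There we saw that $X$ is a connected sum of copies of $\CP$, $\CPb$ and $S^2\x S^2$, and that it has a sphere bundle summand. By \eqref{eq:blowup}, $b^+(X)=m$ and $b^-(X)=5m+k$, and the sphere bundle forces $b^-(X)\ge1$. If every summand is $S^2\x S^2$, we get the second alternative. Otherwise (C) trades each $S^2\x S^2$ for $\CP\#\CPb$, and we get the first.
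\end{proof}

\begin{rk}
Perutz's example, discussed at the end of \cite{BK}, has $c=2$ and $\mu=-s_1^{-4}$. Here $m=1$, and the two alternatives in Corollary~\ref{cor:noblowup} are $\CP\#\CPb$ and $S^2\x S^2$. Both occur, and they differ by the framing of $\lambda$.
\end{rk}

\end{document}
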